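\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Func}{\mathcal F}
\newcommand{\Will}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sff}{\mathrm{I\!I}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Lagrange Multipliers for the Conformal Constraint]{Lagrange Multipliers for the Conformal Constraint on Arbitrary Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohle, Peters and Pinkall showed that a conformally constrained critical immersion of a compact Riemann surface has a holomorphic quadratic differential as Lagrange multiplier, and that this can fail on open surfaces. We locate the failure. On any Riemann surface, in any codimension, and assuming criticality only under genuine compactly supported conformal variations, a multiplier exists outside the non--compact components of the set of umbilics of infinite order. In general no larger domain is possible. It follows that the three usual notions of constrained critical point agree for all real analytic immersions into space forms, and that a constrained Willmore surface has a global multiplier if and only if it is real analytic. For weak immersions of compact surfaces we remove the exclusion of hyperelliptic conformal classes from a theorem of Rivi\`ere.
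\end{abstract}

\maketitle

\section{Introduction}

By theorems of Garsia \cite{Ga} and R\"uedy \cite{Ru}, every conformal type of oriented surface occurs in Euclidean 3--space. One may therefore fix a Riemann surface $M$ and look among its conformal immersions for the critical points of a geometric functional $\Func$. For the Willmore energy $\Will$ these are the constrained Willmore surfaces. They are usually studied through an Euler--Lagrange equation whose Lagrange multiplier is a holomorphic quadratic differential. It is not evident that this equation describes all critical points: the space of conformal immersions has singularities and, if $M$ is open, the constraint has infinite codimension.

Bohle, Peters and Pinkall \cite{BPP} distinguish three conditions on a conformal immersion $f$:
\begin{enumerate}
\item[i)] $f$ satisfies the Euler--Lagrange equation $\grad(\Func)=\delta^*q$ with a holomorphic quadratic differential $q$ on $M$;
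\item[ii)] $f$ is critical under infinitesimal conformal variations with compact support;
\item[iii)] $f$ is critical under genuine conformal variations with compact support.
\end{enumerate}
Each condition implies the next. Their main theorem says that ii) implies i) if $M$ is compact. They also show that iii) implies ii) if in addition $f$ is not strongly isothermic, and they construct an open constrained minimal surface without multiplier. The isothermic case was later treated for compact surfaces in Euclidean space: by Kuwert and Sch\"atzle \cite{KS} for minimizers of $\Will$, by Sch\"atzle \cite{S1} for smooth critical points, and by Rivi\`ere \cite{Ri2} for weak immersions, provided the genus is at most two or the conformal class is not hyperelliptic. For open surfaces we know of no general result leading from ii) or iii) to i).

Let $Z\subset M$ be the set of points at which the trace free second fundamental form vanishes to infinite order, and let $Z^*$ be the union of the non--compact connected components of $Z$. Our main result, Theorem~\ref{T:main}, holds for every Riemann surface, ambient manifold and functional:
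\begin{quote}
\emph{If $f$ satisfies} iii), \emph{it has a Lagrange multiplier on $M\setminus Z^*$. In particular} i), ii) \emph{and} iii) \emph{are equivalent whenever $Z^*$ is empty.}
\end{quote}
The set $Z^*$ is empty if $M$ is compact, if the umbilics are isolated, or if the data are real analytic and $f$ is not totally umbilic.

In Section~\ref{S:linear} we solve the linearized conformality equation with prescribed support and deduce that ii) implies i) when $Z^*=\emptyset$. Compact support is achieved by exponential weights, a device taken from Corvino's gluing construction \cite{Co}.

In Section~\ref{S:genuine} we show, under the same assumption, that every infinitesimal conformal variation is a sum of two genuine ones. As in \cite{KS,Ri2}, isothermic immersions are handled through the second variation of the conformal structure. We evaluate it on corrugations like those of Nash \cite{Na}.

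In Section~\ref{S:minimal} we show that the theorem is optimal. Every proper closed set $Z\subset M$ with $Z^*\neq\emptyset$ occurs for a constrained minimal surface, in a suitable ambient metric, whose multiplier extends across no boundary point of $Z^*$.

In Section~\ref{S:willmore} we prove that a constrained Willmore surface in a 3--dimensional space form has a global multiplier exactly if it is real analytic. We do not decide whether smooth non--analytic examples exist, but we show that their multipliers would have to blow up faster than quadratically.

In the appendix we apply the argument of Section~\ref{S:genuine} to weak immersions of compact surfaces and obtain Rivi\`ere's theorem for all conformal classes.

\section{Variational Problems with Conformal Constraint\\ on Open Surfaces}\label{S:linear}

Let $M$ be a connected Riemann surface without boundary, with canonical bundle $K$, and let $f\colon M\to\bar M$ be a smooth conformal immersion into a Riemannian manifold $(\bar M,\bar g)$ of dimension at least $3$. In a holomorphic chart $z=x+iy$ the induced metric is $g=e^{2\lambda}|dz|^2$. A dot denotes the complex bilinear extension of $\bar g$. About $\Func$ we assume only that its derivative along a compactly supported variation with normal part $u$ is
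\[ \langle\grad(\Func),u\rangle=\int_M\grad(\Func)\cdot u, \]
where $\grad(\Func)$ is a smooth 2--form with values in the normal bundle.

The conformal class of a metric $h$ on $M$ is determined by its Beltrami differential
\begin{equation}\label{E:beltrami}
\mu(h)=\frac{h_{\bar z\bar z}}{h_{z\bar z}+\sqrt{h_{z\bar z}^2-|h_{zz}|^2}},
\end{equation}
for which $h$ is proportional to $|dz+\mu\,d\bar z|^2$. For a small pair $v=(u,X)$ of a normal field and a tangent field put $f_u=\exp_f(u)$, $\phi_X=\exp(X)$ and
\[ E(v)=\mu(f_u^*\bar g)-\mu(\phi_X^*g). \]
If $\phi_X$ is a diffeomorphism, then $f_u\circ\phi_X^{-1}$ is conformal exactly if $E(v)=0$. The value of $E(v)$ at a point is a smooth function of the 1--jet $j^1v$ at that point. From \eqref{E:beltrami} we obtain $E(v)=Pv+N(v)$, where
\[ Pv=\delta u-\dbar X,\qquad \delta u=\nu\cdot u,\qquad \nu=-2e^{-2\lambda}\sff(\partial_{\bar z},\partial_{\bar z}), \]
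and $N$ vanishes to second order at the zero jet. The quadratic part of $N$ is
\begin{equation}\label{E:N2}
N_2(v)=e^{-2\lambda}\,\nabla_{\bar z}u\cdot\nabla_{\bar z}u+\dots,
\end{equation}
where $\nabla$ is the normal connection and each omitted term has a factor $u$, $X$ or a derivative of $X$.

An \emph{infinitesimal conformal variation} is a smooth compactly supported field $u-df(X)$ with $P(u,X)=0$; we identify it with the pair $(u,X)$. A \emph{genuine conformal variation} is a smooth family of conformal immersions $f_t\colon M\to\bar M$ with $f_0=f$ that agree with $f$ outside a fixed compact set. Its derivative at $t=0$ is an infinitesimal conformal variation, so ii) implies iii).

Quadratic and Beltrami differentials are paired by $\langle q,\mu\rangle=\Re\int q\mu\,dx\wedge dy$. The adjoint of $\delta$ is then
\[ \delta^*q=\Re(q\nu)\,dx\wedge dy, \]
which is the operator of \cite{BPP} up to a constant factor. A \emph{Lagrange multiplier} on an open set is a holomorphic $q$ on that set with $\grad(\Func)=\delta^*q$. Since $\langle q,\dbar X\rangle=0$ for holomorphic $q$ and compactly supported $X$, condition i) implies ii).

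\begin{Def}
An \emph{umbilic of infinite order} is a point at which $\nu$ vanishes together with all its derivatives. We write $Z$ for the closed set of these points and $Z^*$ for the union of its non--compact components.
\end{Def}

The first observation is that, away from $Z$, a holomorphic $q$ can be recovered from $\delta^*q$ by an ordinary differential equation. Call a point \emph{regular} if on some coordinate disc around it there are a smooth function $\beta$ and a linear differential operator $L$ with smooth coefficients such that
\begin{equation}\label{E:ode}
q'=\beta q+L(\delta^*q)
\end{equation}
for every holomorphic $q\,dz^2$ defined on an open subset of the disc.

\begin{Lem}\label{L:ode}
Every point of $M\setminus Z$ has a punctured neighborhood of regular points. Hence only countably many points of $M\setminus Z$ are not regular.
\end{Lem}

\begin{proof}
Center a chart at the given point and choose a unit normal field $e$ for which $a=\nu\cdot e$ does not vanish to infinite order at $0$. The function $b=qa+\bar q\bar a$ is twice a component of $\delta^*q$, and
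\[ \bar a\,\partial_zb-b\,\partial_z\bar a=|a|^2q'+(\bar a\,\partial_za-a\,\partial_z\bar a)\,q. \]
Let $m$ be the degree of the lowest nonzero homogeneous Taylor term of $|a|^2$, and $k$ the highest exponent of $\bar z$ in this term. Then $\partial_{\bar z}^k|a|^2=cz^{m-k}+O(|z|^{m-k+1})$ with $c\neq0$, so this function has no zeros in a punctured neighborhood of $0$. Apply $\partial_{\bar z}^k$ to the displayed identity. As $q$ and $q'$ are holomorphic, division by $\partial_{\bar z}^k|a|^2$ gives \eqref{E:ode}.
\end{proof}

A domain $D\subset M$ is \emph{admissible} if it is connected and relatively compact and its boundary is smooth, possibly empty, and consists of regular points.

\begin{Lem}\label{L:domains}
The set $Z^*$ is closed. If it is empty, every compact subset of $M$ lies in an admissible domain.
\end{Lem}

\begin{proof}
By the theorem of \v Sura-Bura \cite[Chapter 13]{Re}, a compact component of the locally compact space $Z$ lies in a compact, relatively open subset of $Z$. Such a subset misses $Z^*$, so $Z^*$ is closed.

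Let $Z^*=\emptyset$ and let $C$ be compact and, without loss of generality, connected. Then $C\cap Z$ lies in a compact, relatively open $Z_0\subset Z$. Choose $\chi\in C_0^\infty(M)$ equal to $1$ on $C\cup Z_0$ and to $0$ on $Z\setminus Z_0$. By Sard's theorem and Lemma~\ref{L:ode}, there is a regular value $c\in(0,1)$ of $\chi$ that is attained only at regular points. Take for $D$ the component of $\{\chi>c\}$ containing $C$.
\end{proof}

Fix an admissible domain $D$, and let $\I=\I(D)$ be the real vector space of holomorphic quadratic differentials $p$ on $D$ with $\delta^*p=0$. This space is finite dimensional and its elements are bounded. For compact $D$ that is clear. Otherwise both facts follow from the equation $p'=\beta p$, which holds near every boundary point.

Let $d$ be the distance to $\partial D$, and $\psi\geq1$ a smooth function on $D$ that equals $1/d$ near $\partial D$. If $\partial D=\emptyset$ take $\psi=1$. For sections of any of our bundles, $H^k_a$ denotes the space with norm
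\[ \|s\|_{k,a}=\|e^{a\psi}s\|_{H^k(D)}. \]
For $\epsilon>0$, the products of $e^{-\epsilon\psi}$ with polynomials in the derivatives of $\psi$ extend by zero to smooth functions on $M$. Hence for $a>b$ we have $H^k_a\subset H^k_b$, and differentiation maps $H^{k+1}_a$ to $H^k_b$. For $a>0$, extension by zero maps $H^k_a$ into $H^k(M)$. The numerical weights below are chosen so that $2\cdot 9-10>7>6>5=10/2$.

Let $\mathcal A$ be the space of holomorphic quadratic differentials in $H^0_{-9}$. Fix a disc $U\Subset D$ and let $\mathcal A_0\subset\mathcal A$ be the $L^2(U)$--orthogonal complement of $\I$, so that $\mathcal A=\mathcal A_0\oplus\I$.

\begin{Lem}\label{L:estimate}
For $q\in\mathcal A_0$ one has $\ \sup_De^{-10\psi}|q|\leq C\|\delta^*q\|_{0,-9}$.
\end{Lem}

\begin{proof}
Write $[q]$ for the left hand side. For compact $D$ the claim is linear algebra, so assume $\partial D\neq\emptyset$. Cover $\partial D$ by finitely many relatively compact parts of discs on which \eqref{E:ode} holds. For $x\in D$ close to $\partial D$, let $B\subset D$ be the coordinate disc of radius $r=d(x)^2$ about $x$. The oscillation of $\psi$ on $B$ is bounded independently of $x$. The mean value inequality on these discs shows $[q]<\infty$.

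Average \eqref{E:ode} against a radial bump function on $B$ and integrate the last term by parts. Since $q'$ has the mean value property, we get, for some fixed $l$,
\[ |q'(x)|\leq C\sup_B|q|+Cr^{-l}\|\delta^*q\|_{L^2(B)}. \]
Thus $|\nabla q|\leq Ce^{10\psi}([q]+\|\delta^*q\|_{0,-9})$ near $\partial D$. Integrating along the normal segment from $\{d=\epsilon\}$ to $x$, on which $\psi\leq\psi(x)$, gives
\[ [q]\leq\sup_{d\geq\epsilon}|q|+C\epsilon\,([q]+\|\delta^*q\|_{0,-9}) \]
with $C$ independent of $\epsilon$. Fix $\epsilon$ with $C\epsilon\leq\frac12$.

If the lemma were false, there would be $q_n\in\mathcal A_0$ with $[q_n]=1$ and $\|\delta^*q_n\|_{0,-9}\to0$. A subsequence converges locally uniformly. Its limit lies in $\I$ and is orthogonal to $\I$, so it vanishes. The last inequality then gives $[q_n]\to0$, a contradiction.
\end{proof}

We shall twice use the Carleman--H\"ormander inequality
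\begin{equation}\label{E:carleman}
\int e^{2\varphi}|s_{\bar z}|^2\;\geq\;2\int\varphi_{z\bar z}\,e^{2\varphi}|s|^2
\end{equation}
for compactly supported functions $s$ and smooth real $\varphi$ on a plane domain. It holds because $T=\partial_{\bar z}-\varphi_{\bar z}$ satisfies $T^*T-TT^*=2\varphi_{z\bar z}$.

Let $\pi\mu=\langle\,\cdot\,,\mu\rangle\in\I^*$, and choose a linear right inverse $\iota$ of $\pi$ with values in the smooth Beltrami differentials compactly supported in $D$. Note that $\pi\,\delta u=0$ and $\pi\,\dbar X=0$ for compactly supported $u$ and $X$.

\begin{Pro}\label{P:inverse}
There is a linear map $R=(R_1,R_2)$ from Beltrami differentials in $H^0_{10}$ to pairs $(u,X)$ such that
\[ PR\mu=\mu-\iota\pi\mu. \]
For every $k\geq0$ the maps $R_1\colon H^0_{10}\to H^k_6$ and $R_2\colon H^k_{10}\to H^{k+1}_6$ are bounded. Moreover $R_1\dbar X=0$ for all $X\in C_0^\infty(D)$.
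\end{Pro}

\begin{proof}
It suffices to define $R$ on $\ker\pi$ and to compose with $\mathrm{id}-\iota\pi$. So let $\pi\mu=0$.

By Lemma~\ref{L:estimate}, the completion of $\mathcal A_0$ in the Hilbert norm $\|\delta^*q\|_{0,-9}$ consists of holomorphic differentials that satisfy the same estimate, and $q\mapsto\langle q,\mu\rangle$ is a functional on it of norm at most $C\|\mu\|_{0,10}$. Let $q_\mu$ represent this functional, and put
\[ R_1\mu=u=e^{-18\psi}*\delta^*q_\mu. \]
Then $u\in H^0_9$ and $\langle q,\delta u\rangle=\langle q,\mu\rangle$ for $q\in\mathcal A_0$. For $q\in\I$ both sides vanish, so $\mu'=\delta u-\mu$ annihilates $\mathcal A$. We have $|q_\mu|\leq Ce^{10\psi}\|\mu\|_{0,10}$. Cauchy's estimates on discs of radius $d^2$ therefore give $\|u\|_{k,7}\leq C_k\|\mu\|_{0,10}$ for all $k$. If $\mu=\dbar X$ with $X\in C_0^\infty(D)$, then $q_\mu=0$.

It remains to solve $\dbar X=\mu'$. Since $\Delta\psi\to+\infty$ at $\partial D$, inequality \eqref{E:carleman} with $\varphi=7\psi$ and a finite partition of unity on $\bar D$ yield a set $D'\Subset D$ such that
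\[ \|X\|_{0,7}\leq C\big(\|\dbar X\|_{0,7}+\|X\|_{L^2(D')}\big),\qquad X\in C_0^\infty(D). \]
By interior elliptic estimates and Rellich's theorem, the closure in $H^0_7$ of $\dbar|_{C_0^\infty(D)}$ has closed range. By Weyl's lemma, the annihilator of this range consists of the holomorphic differentials in $H^0_{-7}$, which belong to $\mathcal A$. Hence $\mu'$ lies in the range. Let $R_2\mu=X$ be the solution of least norm.

As $X$ is a limit of compactly supported fields in the graph norm, for $a<7$ the extension by zero of $Y=e^{a\psi}X$ satisfies
\[ \dbar Y=e^{a\psi}\mu'+a\,(\dbar\psi)\,Y\quad\text{on }M. \]
If $\mu\in H^k_{10}$ and $X\in H^j_{a'}$ with $j\leq k$ and $a<a'\leq 7$, the right hand side is in $H^j(M)$, so $X\in H^{j+1}_a$. After $k+1$ steps, with weights decreasing from $7$ to $6$, we obtain the bound for $R_2$.
\end{proof}

\begin{The}\label{T:infinitesimal}
If $Z^*=\emptyset$, then \textup{ii)} implies \textup{i)}.
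\end{The}

\begin{proof}
Let $D$ be admissible. The bounded functional $\mu\mapsto\langle\grad(\Func),R_1\mu\rangle$ on $H^0_{10}$ is given by pairing with a quadratic differential $q_D$. It vanishes on $\dbar C_0^\infty(D)$, so $q_D$ is holomorphic. For $u\in C_0^\infty(D)$, the pair $(u,0)-R\,\delta u$ is smooth on $M$, supported in $\bar D$ and annihilated by $P$. By ii),
\[ \langle\grad(\Func),u\rangle=\langle\grad(\Func),R_1\delta u\rangle=\langle q_D,\delta u\rangle. \]
Thus $q_D$ is a multiplier on $D$.

Exhaust $M$ by admissible domains $D_1\subset D_2\subset\cdots$. The multipliers on $D_n$ form a non--empty affine space over $\I(D_n)$. Their restrictions to $D_1$ form a decreasing sequence of non--empty finite dimensional affine spaces, which have a common element. By the identity theorem, this element extends to a multiplier on $M$.
\end{proof}

\section{Infinitesimal and Genuine Conformal Variations}\label{S:genuine}

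Following \cite{BPP}, we call $f$ \emph{strongly isothermic} if $\delta^*p=0$ for some nonzero $p\in H^0(K^2)$. For such immersions the linearized constraint has a cokernel, and there are obstructions of second order. The next lemma deals with them. The last step of its proof is the standard blowing--up argument, cf.\ \cite{BMS}.

\begin{Lem}\label{L:quadratic}
Let $B$ be a symmetric bilinear map on a real vector space $\mathcal K$ with values in a space $W$ with basis $\ell_1,\dots,\ell_l$, and put $\ell_{l+j}=-\ell_j$. Suppose there are sequences $v_{j,n}\in\mathcal K$, $1\leq j\leq2l$, such that, as $n\to\infty$,
\[ B(v_{i,n},v_{j,n})\to\delta_{ij}\ell_j\qquad\text{and}\qquad B(v,v_{j,n})\to0\quad\text{for every }v\in\mathcal K. \]
Then for every $v\in\mathcal K$ there are $w\in\mathcal K$ and a finite dimensional subspace $V\ni v,w$ with the following property. If $k$ is a smooth map from a neighborhood of $0\in V$ to $W$ with $k(y)=B(y,y)+O(|y|^3)$, then $v+w$ and $v-w$ are the velocities at $0$ of smooth curves in $k^{-1}(0)$.
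\end{Lem}

\begin{proof}
Choose a finite dimensional $\mathcal K_0\subset\mathcal K$ with $B(v,\mathcal K_0)=B(v,\mathcal K)$. Subtracting from $v_{j,n}$ elements of $\mathcal K_0$ that tend to zero, we achieve $B(v,v_{j,n})=0$ without changing the limits. Put $w_n(s)=\sum_js_jv_{j,n}$ for $s\in\R^{2l}$. The quadratic maps $B(w_n(s),w_n(s))$ converge to $\sum_{j\leq l}(s_j^2-s_{l+j}^2)\ell_j$. The limit map takes the value $-B(v,v)$ at a point where it is a submersion. Hence so does the $n$th map for large $n$, say at $s$.

Let $w=w_n(s)$ and let $V$ be spanned by $v$ and the $v_{j,n}$. For $y_0=v\pm w$ we have $B(y_0,y_0)=0$ and $B(y_0,V)=W$. The map $(t,y)\mapsto t^{-2}k(ty)$ is smooth and equals $B(y,y)$ at $t=0$. The implicit function theorem gives a smooth curve $y(t)$ with $y(0)=y_0$ and $k(ty(t))=0$.
\end{proof}

\begin{The}\label{T:genuine}
Let $Z^*=\emptyset$. Then every infinitesimal conformal variation is the sum of the derivatives of two genuine conformal variations. A single one always suffices if and only if $f$ is not strongly isothermic.
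\end{The}

\begin{proof}
Let $v$ be an infinitesimal conformal variation and $D$ an admissible domain containing its support. Let $\mathcal K$ be the kernel of $P$ in $\bigcap_kH^k_6$. Its elements are infinitesimal conformal variations supported in $\bar D$. Define the symmetric bilinear map $B$ with values in $\I^*$ by $B(y,y)=\pi N_2(y)$. Since the elements of $\I$ are bounded, $B$ is defined and continuous on $H^1(D)\times H^1(D)$.

\emph{Reduction to finite dimensions.} By Taylor's formula, $N(y)=\mathcal N(j^1y)(j^1y,j^1y)$, where $\mathcal N$ is a bilinear form depending smoothly on the jet. The map $j^1\colon H^3_6\to H^2_5$ is bounded, and
\[ e^{10\psi}N(y)=\mathcal N(j^1y)(e^{5\psi}j^1y,\,e^{5\psi}j^1y). \]
As $H^2(D)$ is an algebra embedded in $C^0(\bar D)$, it follows that $N$ is a smooth map from a neighborhood of $0\in H^3_6$ to $H^2_{10}$, with $N(0)=0$ and $dN(0)=0$. The squaring thus recovers the weight that is lost by $R\colon H^2_{10}\to H^3_6$.

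Let $V\subset\mathcal K$ be finite dimensional. For small $y\in V$ the implicit function theorem solves
\[ \mu+N(y+R\mu)=0 \]
by a smooth map $y\mapsto\mu(y)\in H^2_{10}$ with $\mu(y)=O(|y|^2)$. By Proposition~\ref{P:inverse},
\[ E(y+R\mu(y))=\iota k(y),\qquad\text{where}\quad k(y)=-\pi\mu(y)=B(y,y)+O(|y|^3). \]

\emph{Curves in $k^{-1}(0)$ give genuine variations.} Let $c(t)$ be a smooth curve in $k^{-1}(0)$ with $c(0)=0$, and put $(u_t,X_t)=c(t)+R\mu(c(t))$, extended by zero. Because $R_1$ is bounded into every $H^k_6$, the field $u_t$ is smooth in $t$ and $x$ jointly. The field $X_t$ depends smoothly on $t$ with values in $H^3\subset C^1$. For small $t$, the map $\phi_t=\phi_{X_t}$ is therefore a $C^1$--diffeomorphism that is the identity outside $D$. In charts, $E(u_t,X_t)=0$ reads
\[ \partial_{\bar z}\phi_t=\mu(f_{u_t}^*\bar g)\,\partial_z\phi_t. \]
This is a linear elliptic equation whose coefficient is smooth in $(t,x)$. Differentiating it repeatedly in $t$ and applying interior estimates shows that $\phi_t$ is smooth in $(t,x)$. So $f_{u_t}\circ\phi_t^{-1}$ is a genuine conformal variation, and its derivative is $c'(0)$.

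\emph{Corrugations.} Take a coordinate disc in $D$ with a unit normal field $e$. For a real function $\chi$ compactly supported in this disc and a complex number $\theta$ with $|\theta|=1$, consider the functional
\begin{equation}\label{E:ell}
p\mapsto\frac18\Re\int p\,\theta^2\chi^2e^{-2\lambda}\,dx\wedge dy
\end{equation}
on $\I$. These functionals span $\I^*$, since a $p$ annihilated by all of them vanishes on the disc. Choose among them a basis $\ell_1,\dots,\ell_l$, given by $(\chi_j,\theta_j)$. The data $(\chi_{l+j},\theta_{l+j})=(\chi_j,i\theta_j)$ give $\ell_{l+j}=-\ell_j$. Put
\begin{equation}\label{E:corrugation}
w_{j,n}=\frac{\chi_j}{jn}\cos\big(jn\Re(\bar\theta_jz)\big)\,e,\qquad 1\leq j\leq2l,
\end{equation}
and $v_{j,n}=(w_{j,n},0)-R\,\delta w_{j,n}\in\mathcal K$. Then $w_{j,n}=O(1/n)$ and
\[ \nabla_{\bar z}w_{j,n}=-\tfrac12\theta_j\chi_j\sin\big(jn\Re(\bar\theta_jz)\big)\,e+O(1/n). \]
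By Proposition~\ref{P:inverse} with $k=0$, $R\,\delta w_{j,n}\to0$ strongly in $H^1(D)$. Hence $v_{j,n}\to0$ weakly in $H^1(D)$, and $B(y,v_{j,n})\to0$ for each $y\in\mathcal K$. The squares of the sines converge weakly to $\frac12$. Products of sines with different indices converge weakly to $0$, since the lengths of their wave vectors differ by at least $n$. By \eqref{E:N2}, $B(v_{i,n},v_{j,n})\to\delta_{ij}\ell_j$.

Lemma~\ref{L:quadratic} now shows that $v+w$ and $v-w$ are derivatives of genuine variations for some $w\in\mathcal K$. Replacing $t$ by $t/2$ proves the first assertion.

\emph{One variation.} If $f$ is not strongly isothermic, then $\I(D)=0$ for large $D$. Otherwise, for an exhaustion $D_n$, the restrictions of the spaces $\I(D_n)$ to $D_1$ would have a common nonzero element, which would extend to $M$. For such $D$ we have $k=0$, and we may take $c(t)=tv$.

Conversely, let $p\in H^0(K^2)$ be nonzero with $\delta^*p=0$. For small $t$, a genuine variation with derivative $y$ can be written as $f_{u_t}\circ\phi_{X_t}^{-1}$ with compactly supported $(u_t,X_t)$. Since $p$ annihilates the image of $P$, the coefficient of $t^2$ in $\langle p,E(u_t,X_t)\rangle=0$ gives $\langle p,N_2(y)\rangle=0$. This fails for $y=v_{j,n}$ if $\ell_j(p)\neq0$ and $n$ is large.
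\end{proof}

\begin{The}\label{T:main}
Let $f\colon M\to\bar M$ be a conformal immersion of a Riemann surface that is critical for $\Func$ under all genuine conformal variations with compact support. Then there is a holomorphic quadratic differential $q$ on $M\setminus Z^*$ with
\[ \grad(\Func)=\delta^*q\quad\text{on }M\setminus Z^*. \]
In particular, if all components of $Z$ are compact, then \textup{i), ii)} and \textup{iii)} are equivalent.
\end{The}

\begin{proof}
By Lemma~\ref{L:domains}, $M\setminus Z^*$ is open. Let $M_0$ be one of its components. Then $Z\cap M_0$ is a union of compact components of $Z$, and $f|_{M_0}$ satisfies iii). It satisfies ii) by Theorem~\ref{T:genuine} and i) by Theorem~\ref{T:infinitesimal}.
\end{proof}

\begin{Cor}\label{C:analytic}
For a real analytic conformal immersion of any Riemann surface into a space form, and for any $\Func$, conditions \textup{i), ii)} and \textup{iii)} are equivalent.
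\end{Cor}

\begin{proof}
Either $Z=\emptyset$, and Theorem~\ref{T:main} applies, or $f$ is totally umbilic. In the second case we show that iii) implies $\grad(\Func)=0$, using rotational variations as in \cite[Section 3]{BPP}. In suitable conformal coordinates on $\bar M$, a neighborhood of a given point is a plane disc centered at that point. Let $e$ be a constant unit normal, and $u(|z|)$ a function with small support that is constant near $0$. The graphs of $tue$ become a genuine conformal variation when composed with the inverses of the diffeomorphisms
\[ z\mapsto z\exp\Big(-\int_{|z|}^\infty\big(\sqrt{1+t^2u'(r)^2}-1\big)\frac{dr}r\Big). \]
So $\langle\grad(\Func),ue\rangle=0$. Now let $u$ approximate a Dirac measure.
\end{proof}

\section{Constrained Minimal Surfaces without Multiplier}\label{S:minimal}

The counterexample in \cite[Section 3]{BPP} contains a planar region that reaches the boundary of the surface, so its set $Z^*$ is not empty. We now show that every possible set $Z^*$ carries such an obstruction, and that the obstruction can already be local. The functional is the area. In codimension one its gradient is $-2H\,dA$, where $H$ is the mean curvature and $dA$ the area form.

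\begin{The}\label{T:sharp}
Let $Z\neq M$ be a closed subset of a Riemann surface $M$ for which the union $Z^*$ of the non--compact components is not empty. Then there is a metric on $M\times\R$ for which $f(x)=(x,0)$ is conformal, has $Z$ as its set of umbilics of infinite order, and satisfies \textup{ii)} for the area, but has no Lagrange multiplier on any neighborhood of any point of $\partial Z^*$.
\end{The}

\begin{proof}
We use the standard function theory of open Riemann surfaces \cite[\S\S25--26]{Fo}. Choose a holomorphic 1--form $\alpha$ on $M$ without zeros, and a strictly subharmonic function $\vartheta$, for instance the squared modulus of a non--constant holomorphic function plus a suitable sum of further such terms. Put $g=|\alpha|^2$ and $\Omega=M\setminus Z^*$.

A point of $\partial Z^*$ is not interior to $Z$, since a disc in $Z$ lies in a single component. So there is a sequence of distinct points $x_k\in M\setminus Z$ that accumulates at every point of $\partial Z^*$ and nowhere in $\Omega$. Choose a holomorphic function $h$ on $\Omega$ with $h(x_k)=k$. As $Z^*$ has no compact component, the Runge--Behnke--Stein theorem provides holomorphic functions $h_n$ on $M$ that converge to $h$ locally uniformly on $\Omega$.

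Let $(\chi_j)$ be a locally finite partition of unity on $M\setminus Z$ with compact supports, and put $\rho=\sum\epsilon_j\chi_j$. We choose $\epsilon_j>0$ so small that $\sum\epsilon_j\chi_j$ and $\sum\epsilon_j\chi_jh$ converge in $C^\infty(M)$, and that $\epsilon_j\sup_n\sup_M|\chi_jh_n|\leq2^{-j}$. Then $\rho$ is positive off $Z$ and vanishes to infinite order on $Z$. The product $\rho h$ extends by zero to a smooth function on $M$, and $\rho h_n\to\rho h$ pointwise and boundedly.

For any $g$--symmetric endomorphism field $A$, the slice $M\times\{0\}$ has Weingarten operator $A$ in the metric $ds^2+g(e^{-2sA}\,\cdot\,,\cdot\,)$. Choose the trace free part and the trace of $A$ so that
\[ \nu=\rho\,e^{i\vartheta}\,\bar\alpha/\alpha,\qquad-2H=\Re(\rho he^{i\vartheta}). \]
Then $\delta^*(h_n\alpha^2)=\Re(\rho h_ne^{i\vartheta})\,dA$ converges boundedly to $-2H\,dA$. Each of these forms annihilates all infinitesimal conformal variations, so ii) holds.

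Suppose $\tilde h\alpha^2$ is a multiplier on a neighborhood $U$ of a point of $\partial Z^*$. Then $\Re((\tilde h-h)e^{i\vartheta})=0$ on $U\setminus Z$. Near a point of this set where $\tilde h\neq h$, the function $\vartheta$ would equal $-\arg(\tilde h-h)$ up to a constant and would be harmonic. Hence $\tilde h=h$ on $U\setminus Z$, which contradicts $h(x_k)=k$.
\end{proof}

Thus, for a closed set $Z\neq M$, the multiplier rule holds for all functionals and all immersions whose set of umbilics of infinite order is $Z$ if and only if every component of $Z$ is compact.

\section{Constrained Willmore Surfaces}\label{S:willmore}

Let $\bar M$ be a 3--dimensional space form and $G=\det A$. The Euler--Lagrange equation for $\Will$ is
\begin{equation}\label{E:willmore}
\big(\Delta H+2H(H^2-G)\big)\,dA=\delta^*q,
\end{equation}
see \cite[Section 4]{BPP}. Since it is elliptic, more can be said about $Z^*$. The first order system \eqref{E:system} below is used for $q=0$ in Sch\"atzle's study of umbilics \cite{S2}.

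\begin{The}\label{T:willmore}
Let $f\colon M\to\bar M$ be critical for $\Will$ under all genuine conformal variations with compact support. On $M\setminus Z^*$, the immersion $f$ is real analytic and satisfies \eqref{E:willmore} with a holomorphic $q$. For any such $q$, the function $|q|\dist(\,\cdot\,,Z^*)^2$ is unbounded near every point of $\partial Z^*$. Moreover, the following are equivalent:
\begin{enumerate}
\item[a)] \eqref{E:willmore} holds on all of $M$ for some $q\in H^0(K^2)$;
\item[b)] $f$ is real analytic;
\item[c)] $Z^*=\emptyset$ or $Z^*=M$.
\end{enumerate}
\end{The}

\begin{proof}
Theorem~\ref{T:main} provides $q$. To prove analyticity wherever \eqref{E:willmore} holds, we may assume $\bar M=\R^3$, by conformal invariance. In a chart we have $\Delta_0f=|df|^2H\xi$, where $\Delta_0$ is the flat Laplacian and $\xi$ the unit normal. Apply $\Delta_0$ once more and substitute for $\Delta_0H$ from \eqref{E:willmore}. This gives a system $\Delta_0^2f=\Phi(z,j^3f)$ with real analytic $\Phi$, so $f$ is real analytic by Morrey's theorem \cite{Mo}. In particular a) implies b). If b) holds, then $Z=\emptyset$ or $Z=M$, which gives c). Finally c) implies a), with $q=0$ in the totally umbilic case.

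Suppose now that $|q|\dist(\,\cdot\,,Z^*)^2$ is bounded on a relatively compact coordinate disc $U$ centered at $0\in\partial Z^*$. Let $\Omega$ be a component of $U\setminus Z^*$. It is simply connected, because $Z^*$ has no compact component. Its Poincar\'e density $\rho$ satisfies $\Delta_0\log\rho=\rho^2$ and, by Koebe's theorem, is comparable to $1/\dist(\,\cdot\,,\partial\Omega)$. Hence $1+|q|\leq C\rho^2$ on $\Omega$.

Put $Q=\sff(\partial_z,\partial_z)\cdot\xi$ and $\eta=H_z$. The Codazzi equation and \eqref{E:willmore} give
\begin{equation}\label{E:system}
Q_{\bar z}=\tfrac12e^{2\lambda}\eta,\qquad|\eta_{\bar z}|\leq C(1+|q|)|Q|\leq C\rho^2|Q|.
\end{equation}
Both $Q$ and $\eta$ vanish to infinite order on $Z^*$. Choose $\chi\in C_0^\infty(U)$ equal to $1$ on $\{|z|\leq r\}$, and put $\varphi=\tau\log\rho-s\log|z|$ with $\tau,s>0$. Then $\varphi_{z\bar z}=\tau\rho^2/4$ on $\Omega$. The functions $\chi Q$, $\chi\eta$ and their derivatives decay faster than any power of $\dist(\,\cdot\,,\partial\Omega)$, while $e^\varphi$ grows at most like a power. So, after cutting off near $\partial\Omega$, we may apply \eqref{E:carleman} to $\chi\eta$ with weight $\varphi$ and to $\chi Q$ with weight $\varphi+\log\rho$. Adding the results and using \eqref{E:system} yields
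\[ \Big(\frac\tau2-C\Big)\int_\Omega e^{2\varphi}\chi^2\big(\rho^2|\eta|^2+\rho^4|Q|^2\big)\leq2\int_\Omega e^{2\varphi}|\chi_{\bar z}|^2\big(|\eta|^2+\rho^2|Q|^2\big), \]
where $C$ does not depend on $\tau$ or $s$. Fix $\tau>2C$. The right hand side is $O(r^{-2s})$ as $s\to\infty$, so $Q=0$ on $\Omega\cap\{|z|<r\}$. This holds for every component $\Omega$. Hence the disc $\{|z|<r\}$ lies in $Z$, and being connected it lies in $Z^*$. This contradicts $0\in\partial Z^*$.
\end{proof}

\begin{Rem}
Two questions are not settled here. The first is whether conditions a)--c) always hold. By Theorem~\ref{T:willmore} this is a unique continuation problem for \eqref{E:willmore} with a multiplier of superquadratic growth. The second is whether iii) implies ii) for arbitrary functionals when $Z^*\neq\emptyset$. The examples of Theorem~\ref{T:sharp} satisfy both conditions.
\end{Rem}

\appendix
\section*{Appendix. Weak immersions of compact surfaces}

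Let $M$ be compact of positive genus. Let $f\colon M\to\R^m$, $m\geq3$, be a Lipschitz map whose induced metric is $e^{2\lambda}|dz|^2$ almost everywhere, with $\lambda$ locally bounded on the complement $M'$ of a finite set. This includes the weak, possibly branched, immersions of \cite{Ri1,Ri2} in conformal parametrization. Put $\mathcal V=C_0^\infty(M',\R^m)$. For small $w$ in a finite dimensional subspace of $\mathcal V$, the metric induced by $f+w$ has a Beltrami differential $\mu(w)\in L^\infty$ that depends smoothly on $w$. By \eqref{E:beltrami}, its linear and quadratic parts are
\begin{equation}\tag{A.1}\label{E:weak}
\delta w=2e^{-2\lambda}f_{\bar z}\cdot w_{\bar z}\qquad\text{and}\qquad e^{-2\lambda}\big(w_{\bar z}\cdot w_{\bar z}-4\,\delta w\,\Re(f_z\cdot w_{\bar z})\big).
\end{equation}

We use three classical properties of the projection $\Pi$ from the open unit ball of $L^\infty$ Beltrami differentials to Teichm\"uller space $\mathcal T$, see \cite{AB,IT}.
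\begin{itemize}
\item The map $\Pi$ is holomorphic. In Bers coordinates, or in the upper half plane for genus one, it is bounded on every smaller ball.
\item Its differential at $0$ identifies the tangent space of $\mathcal T$ with the dual of $H^0(K^2)$, by means of the pairing $\langle q,\mu\rangle$.
\item If $\mu_n\to\mu$ almost everywhere and $\sup_n\|\mu_n\|_\infty<1$, then $\Pi(\mu_n)\to\Pi(\mu)$.
\end{itemize}

Let $\mathcal S\subset\mathcal T$ be a smooth submanifold through $\Pi(0)$, and $\mathcal S^\perp\subset H^0(K^2)$ its conormal space at that point. The case of a fixed conformal class is $\mathcal S=\{\Pi(0)\}$. The following theorem is proved in \cite[Theorem 1]{Ri2}, for the area, the Willmore energy and the frame energy, under the assumption that $M$ has genus at most two or is not hyperelliptic.

\begin{The}\label{T:weak}
Let $\Func$ be differentiable at $f$ on $f+V$ for every finite dimensional $V\subset\mathcal V$. Assume that $\frac d{dt}\Func(f+w_t)=0$ at $t=0$ for every smooth curve $w_t$ in such a subspace with $w_0=0$ and $\Pi(\mu(w_t))\in\mathcal S$. Then there is $q\in\mathcal S^\perp$ such that
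\[ d\Func_f(w)=\langle q,\delta w\rangle\qquad\text{for all }w\in\mathcal V. \]
\end{The}

\begin{proof}
Write $\mathcal S$ locally as the zero set of a submersion $\Psi$ with values in $(\mathcal S^\perp)^*$, normalized so that $\kappa(w)=\Psi(\Pi(\mu(w)))$ has differential $d\kappa_0(w)=\langle\,\cdot\,,\delta w\rangle$. Let $\mathcal K=\ker d\kappa_0$, and let $\mathcal V_0$ be a complement of $\mathcal K$ in $\mathcal V$; it is finite dimensional. By linear algebra it suffices to show that $d\Func_f$ vanishes on $\mathcal K$.

The cokernel of $d\kappa_0$ is $\I^*$, where now $\I$ consists of those $p\in\mathcal S^\perp$ that annihilate $\delta\mathcal V$. Let $B$ be the bilinear map on $\mathcal V$ obtained by projecting $\frac12d^2\kappa_0$ to $\I^*$. For finite dimensional $V\subset\mathcal K$, the implicit function theorem solves the component of $\kappa(y+y')=0$ in the image of $d\kappa_0$ for $y'\in\mathcal V_0$ as a smooth function of $y\in V$, with $y'=O(|y|^2)$. What remains is an equation $k(y)=0$ in $\I^*$, with $k(y)=B(y,y)+O(|y|^3)$. If Lemma~\ref{L:quadratic} applies, every $v\in\mathcal K$ is the mean of two velocities of curves in $\kappa^{-1}(0)$, and the theorem follows.

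To verify the hypothesis of that lemma, choose a measurable unit normal field $e$ on a coordinate disc in $M'$. Let $e_n$ be its mollification at scale $n^{-1/2}$. Then $|e_n|\leq1$, $|de_n|\leq C\sqrt n$ and $e_n\to e$ almost everywhere. Define $\ell_j$ by \eqref{E:ell}, and $w_{j,n}$ by \eqref{E:corrugation} with $e_n$ in place of $e$. The derivatives $dw_{j,n}$ are uniformly bounded and tend weakly to zero. Since $df\cdot e=0$, we have $\delta w_{j,n}\to0$ boundedly almost everywhere.

Suppose that $\mu_n\to0$ and $\mu_n'\to\mu'$ boundedly almost everywhere. On a small bidisc, the uniformly bounded holomorphic maps $(\zeta,\zeta')\mapsto\Pi(\zeta\mu_n+\zeta'\mu_n')$ converge pointwise to a map that does not depend on $\zeta$. By Cauchy's formula, $d\Pi_0(\mu_n)\to0$ and $d^2\Pi_0(\mu_n,\mu_n')\to0$. Consequently the second derivative of $\Psi\circ\Pi$ contributes nothing to the limits of $B(v,w_{j,n})$ and $B(w_{i,n},w_{j,n})$. These limits are therefore determined by the quadratic part in \eqref{E:weak}, and as in the proof of Theorem~\ref{T:genuine} we find
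\[ B(v,w_{j,n})\to0\quad\text{for all }v\in\mathcal V,\qquad B(w_{i,n},w_{j,n})\to\delta_{ij}\ell_j. \]
Finally $d\kappa_0(w_{j,n})\to0$. Subtracting elements of $\mathcal V_0$ that tend to zero moves the $w_{j,n}$ into $\mathcal K$ and does not change these limits.
\end{proof}

The Willmore energy of weak immersions has the required differentiability \cite{Ri1}. Combining Theorem~\ref{T:weak} with the regularity theory used for \cite[Theorem 2]{Ri2}, we conclude that a weak immersion which is critical for $\Will$ within a conformal class, or within a submanifold of Teichm\"uller space, is real analytic away from its branch points, for every genus and every conformal class.

\begin{thebibliography}{99}

\bibitem{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem{BPP} C.~Bohle, G.~P.~Peters and U.~Pinkall, \emph{Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 263--277; arXiv:math/0411479.

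\bibitem{BMS} M.~Buchner, J.~Marsden and S.~Schecter, \emph{Applications of the blowing-up construction and algebraic geometry to bifurcation problems}, J. Differential Equations \textbf{48} (1983), 404--433.

\bibitem{Co} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.

\bibitem{Fo} O.~Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{Ga} A.~M.~Garsia, \emph{An imbedding of closed Riemann surfaces in Euclidean space}, Comment. Math. Helv. \textbf{35} (1961), 93--110.

\bibitem{IT} Y.~Imayoshi and M.~Taniguchi, \emph{An Introduction to Teichm\"uller Spaces}, Springer, 1992.

\bibitem{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Minimizers of the Willmore functional under fixed conformal class}, J. Differential Geom. \textbf{93} (2013), 471--530.

\bibitem{Mo} C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. \textbf{80} (1958), 198--218.

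\bibitem{Na} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Re} R.~Remmert, \emph{Classical Topics in Complex Function Theory}, Springer, 1998.

\bibitem{Ri1} T.~Rivi\`ere, \emph{Variational principles for immersed surfaces with $L^2$-bounded second fundamental form}, J. Reine Angew. Math. \textbf{695} (2014), 41--98.

\bibitem{Ri2} T.~Rivi\`ere, \emph{Critical weak immersed surfaces within sub-manifolds of the Teichm\"uller space}, Adv. Math. \textbf{283} (2015), 232--274. Theorem numbers refer to arXiv:1307.5406.

\bibitem{Ru} R.~A.~R\"uedy, \emph{Embeddings of open Riemann surfaces}, Comment. Math. Helv. \textbf{46} (1971), 214--225.

\bibitem{S1} R.~Sch\"atzle, \emph{Conformally constrained Willmore immersions}, Adv. Calc. Var. \textbf{6} (2013), 375--390.

\bibitem{S2} R.~Sch\"atzle, \emph{The umbilic set of Willmore surfaces}, arXiv:1710.06127.

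\end{thebibliography}

\end{document}
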